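# Cantor spectra in the Hofstadter butterflies of 2D covalent-organic frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large unit cells make two-dimensional covalent-organic frameworks (COFs) candidates for observing the Hofstadter butterfly in a single atomic layer. Simulations show butterfly patterns distorted by the flux through small molecular rings, but cannot decide whether these patterns are fractal on all scales. We settle this for the symmetric tight-binding models of COF-5, the Starphene-COF and the Phthalocyanine-COF. At every field below 40 kT with irrational flux per cell, the entire spectrum is a Cantor set of measure zero, apart from finitely many levels. The result follows from a constraint obeyed by every finite-range model with threefold, fourfold or sixfold symmetry, and it covers whole families of frameworks. It also yields zero measure for Hofstadter's own model with weak symmetric hopping of arbitrary finite range. For COF-5 and its relatives, the Hausdorff dimension is at most 1/2.

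## INTRODUCTION

An electron in a two-dimensional crystal under a perpendicular magnetic field $B$ feels two competing areas: the unit cell area $A$ and the area that carries one flux quantum. Their ratio is

$$\alpha=\frac{BA}{\Phi_0}=\frac{B}{B_\mathrm{p}},\qquad \Phi_0=\frac he. \tag{1}$$

Plotted against $\alpha$, the allowed energies form the Hofstadter butterfly (HB) [1]. At irrational $\alpha$ its bands split without end and leave a Cantor set of zero total width. In ordinary crystals $B_\mathrm{p}$ amounts to tens of kilotesla, so the electronic evidence for the HB comes from superlattices [2,3].

Two-dimensional covalent-organic frameworks (2D COFs) are porous crystals of molecular nodes and linkers, with cells several nanometres across. Bodesheim, Biele and Cuniberti [4] calculated the density of states of finite samples of COF-5, a Phthalocyanine-COF and a Starphene-COF. They found HBs with periods down to 133.8 T, and 122.6 T for a further framework. They also found that the small rings add a hierarchy of periods and distort the HBs. Whether fractality survives this distortion is a delicate question. In Hofstadter's model, any difference between the two hopping amplitudes already gives the spectrum positive measure.

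Zero measure at every irrational flux is established for the square lattice [5,6], graphene [7] and the critical extended Harper model [9]. Cantor spectrum is also known for the Lieb lattice [8]. The strongest results are due to Becker, Jitomirskaya and Krasovsky, who bounded the Hausdorff dimension by 1/2 throughout the critical extended Harper family [10,11]. All these models reduce to a scalar nearest-neighbour chain. Semiclassical arguments suggest that rotation symmetry is the underlying cause [12]. Helffer and Sjöstrand made this approach rigorous for Harper-type operators, provided that all continued-fraction coefficients of $\alpha$ are large [13]. To our knowledge, no theorem covers the frameworks of Ref. [4], or general longer-range hopping at every irrational flux.

Here we show how rotation symmetry forces zero measure without a reduction to a scalar chain. On the spectrum, a symmetry-breaking perturbation produces a kink in the logarithmic determinant of the Hamiltonian. We prove that such kinks can occur only on a null set of energies.

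## RESULTS

### A constraint from rotation symmetry

We consider a periodic tight-binding Hamiltonian $H$ with $N$ atoms per cell, one orbital per atom, finite-range hopping and Peierls phases. A bond is a nonzero hopping. The framework is $k$-fold symmetric if a rotation $R$ by $2\pi/k$ preserves its positions, on-site energies and hoppings. The spectrum is denoted by $\Sigma$, and **$\alpha$ is irrational throughout**.

Let $\tau$ be the trace per cell, and let $F(X)=\tau(\log|X|)$ be the logarithmic Fuglede–Kadison determinant [14]. For $\varepsilon\in\mathbb R^2$, define $X^\varepsilon$ by multiplying each hopping over a lattice vector $n$ by $e^{n\cdot\varepsilon}$. This is an imaginary vector potential [15]. We show in Methods that

$$f(\varepsilon):=F\big((H-E)^\varepsilon\big)=\max_w\,(c_w+w\cdot\varepsilon), \tag{2}$$

where $w$ runs over finitely many lattice vectors. Equation (2) is a two-dimensional form of Avila's quantization of acceleration [16,17], and it takes the place of Chambers' formula [18].

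When $f(0)$ is finite, let $P(E)$ be the convex hull of the slopes $w$ that attain the maximum at $\varepsilon=0$. Under a periodic finite-range perturbation $H\to H+\lambda Z$, the intercept of each vertex $w$ becomes a real-analytic function $c_w(\lambda)$.

**Theorem 1.** *Let $H$ be threefold, fourfold or sixfold symmetric. For Lebesgue-almost every $E\in\Sigma$, the set $P(E)$ is a two-dimensional lattice polygon, invariant under $R$ and under $w\to-w$, with the following properties.*

*(i) For every Hermitian $Z$, symmetric or not, $c_w'(0)$ is the same at all vertices.*

*(ii) For fourfold or sixfold symmetry, no edge is a primitive lattice vector.*

If the bonding admits no such polygon, $\Sigma$ must have measure zero. Hofstadter's model illustrates this. Its polygon has vertices $(\pm1,0)$ and $(0,\pm1)$. Changing the two hoppings to $1\pm\lambda$ gives the intercepts $\log(1\pm\lambda)$, which violates (i).

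### Cantor spectra in 2D COFs

The narrow linkers of a COF restrict the polygon. A *cut of width $r$* is a periodic set $\Gamma$ of $r$ atoms per cell whose removal separates the framework into parallel strips. Precisely, there is a height function on the atoms that

- is an integer on $\Gamma$ and a half-odd integer elsewhere,
- changes by at most 1/2 along a bond, and
- increases by $\ell(n)$ under translation by $n$, where $\ell$ is a primitive integer linear form.

A *corner* is a lattice vector $w$ with $|\ell(w)|=|\ell(Rw)|=r$. A *route* for $w$ is a family of disjoint closed paths in the periodically closed unit cell, with total displacement $w$. Its amplitude is its product of hoppings, including the Peierls phases and its sign in a determinant.

The *routing condition* requires two things of the routes that visit the fewest atoms. Their amplitudes must not sum to zero. Some atom must lie on all of them while one of its rotated copies lies on none.

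**Theorem 2.** *The spectrum has Lebesgue measure zero in each of the following cases.*

*(a) The framework is sixfold symmetric and has a cut of width one.*

*(b) The routing condition holds, and the framework is either sixfold symmetric with a cut of width two, or threefold or fourfold symmetric with a cut of width one.*

*(c) $H$ is the fourfold symmetric nearest-neighbour π model of the Phthalocyanine-COF, and the flux through a benzene ring is not an odd multiple of $\Phi_0/2$.*

*In (b) and (c), and in (a) if the shortest routes do not cancel, $\Sigma$ consists of a Cantor set and fewer than $N$ isolated levels.*

**COF-5** falls under (a), with $\Gamma$ consisting of one boron atom in each linker of one orientation. Its shortest routes follow a zigzag chain and differ only in the side on which they pass each phenylene ring. Each such ring contributes $1+e^{2\pi i\varphi}$, where $\varphi\Phi_0$ is its flux. The first cancellation therefore lies at half the ring period of 81 kT [4]. Case (a) also contains the kagome lattice.

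**The Starphene-COF** falls under (b). Two opposite CH atoms of an acene linker form a cut of width two. A route consists of two disjoint paths along a zigzag chain, so it occupies both edges of the linkers of two orientations. Number the central ring of a node so that these linkers are fused at the bonds 12 and 34. The unique shortest passage is $2\to3$ together with $1\to6\to5\to4$. It avoids the CH atoms of the third linker, so the routing condition holds at every field.

**The Phthalocyanine-COF** has a diagonal cut of width two, through two opposite bridging (meso) nitrogen atoms of each macrocycle. It needs an additional argument, given in Methods. The first field excluded in (c) is about 40.6 kT.

Some condition is necessary in (b). Two uncoupled families of crossing wires are fourfold symmetric and have a cut of width one, yet they have ordinary bands.

Theorem 2 makes precise the role of the plaquette hierarchy observed in Ref. [4]. Its only arithmetic condition concerns the flux through the whole cell. The small rings can move and deform the spectrum, but they cannot restore a band of nonzero width.

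### Hopping beyond nearest neighbours

Long hoppings can bypass a cut. The conclusion is stable against them when they are weak.

**Theorem 3.** *(a) Let $H$ satisfy Theorem 2(a), with shortest routes that do not cancel. There is a set of fewer than $N$ energies with the following property. Given an open neighbourhood of this set and a hopping range, every sufficiently small sixfold symmetric perturbation of that range leaves a spectrum of measure zero outside the neighbourhood.*

*(b) Add finitely many fourfold symmetric hoppings $t_n$ to the square lattice with unit nearest-neighbour hopping. If*

$$\sum_n|t_n|\,(1+8^{n_1})\le1,$$

*the spectrum has measure zero at every irrational $\alpha$.*

The threshold in (b) depends on neither the flux nor the range.

### Fractal dimension and accessible fields

For linkers that contain a bridging bond, the result can be made quantitative. Let $q_m$ be the continued-fraction denominators of $\alpha$.

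**Theorem 4.** *Consider a sixfold symmetric honeycomb framework whose linkers can each be severed by breaking one bond of hopping $t$. For $m\ge3$, the spectrum is covered by $N(q_m+q_{m-1})$ intervals of total length at most $C|t|/q_m$, where $C$ is an absolute constant. Its Hausdorff dimension is therefore at most 1/2.*

This carries the bound of Refs. [10,11] over to arbitrarily complex nodes and linkers, including those of COF-5. The bound on the total length is independent of the number of atoms and of the ring fluxes.

The theorem also applies to the planar, sixfold symmetric backbones of the imine frameworks of Mu *et al.*, whose pores reach 10.0 nm [19]. Taking this aperture as an estimate of the lattice constant, Eq. (1) gives $B_\mathrm{p}\approx48$ T. The field of 45.5 T used as a benchmark in Ref. [4] then reaches $\alpha\approx0.95$, compared with 0.37 for the best framework considered there.

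## DISCUSSION

We have proved that the symmetric models of the three main COFs of Ref. [4] have Cantor spectra of measure zero. This holds across all bands, for any nonzero bond strengths and any on-site energies compatible with the symmetry. The hypotheses can be read from a structural formula, which gives a design rule: combine a rotation axis with narrow linkers.

The results concern noninteracting electrons and exact symmetry. In particular, we neglect the symmetry lowering by the inner protons of metal-free phthalocyanine and by side groups. A perturbation of norm $\eta$ widens each interval of Theorem 4 by at most $2\eta$, so the gaps resolved by that cover survive if they exceed $2\eta$. We do not obtain exact self-similarity, a lower bound on the dimension, or a dimension bound for fused linkers. For wider cuts Theorem 1 still holds, but zero measure remains open in general.

## METHODS

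### Determinants at rational flux

In a suitable gauge, a Fourier transform along the first lattice vector turns a periodic finite-range operator into a family of chains,

$$X=\sum_nX_nU^{n_1}V^{n_2}=\sum_{|j|\le d}\hat X_j(U)V^j,\qquad (U\psi)_s=u\omega^s\psi_s,\quad (V\psi)_s=\psi_{s+1}.$$

Here $\omega=e^{2\pi i\alpha}$ and $u=e^{2\pi ix}$. The $N\times N$ matrices $X_n$ contain the ring fluxes. The chain has kernel $X(u)_{ss'}=\hat X_{s'-s}(\omega^su)$, and $\tau(X)=\operatorname{tr}X_0$. These operators generate a von Neumann algebra $\mathcal M$ on which $\tau$ is a faithful finite trace.

The determinant is invariant under adjoints and similarities [14]. Up to a gauge transformation, changing the unit cell changes $X^\varepsilon$ by a bounded diagonal similarity. We may therefore use any cell and any lattice basis, and

$$F\big((RXR^{-1})^{R\varepsilon}\big)=F(X^\varepsilon)=F\big((X^\dagger)^{-\varepsilon}\big). \tag{3}$$

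Let $p/q$ run through the convergents of $\alpha$. Keep the $X_n$ fixed, replace $\omega$ by $\omega_q=e^{2\pi ip/q}$, and replace $V$ by $v$ times the cyclic shift on $q$ sites. The determinant of the resulting matrix is unchanged when $u$ or $v$ is multiplied by $\omega_q$. It thus has the form

$$D_q(X)=\sum_{w\in\mathbb Z^2}a_w(X)\,u^{qw_1}v^{qw_2},\qquad a_w(X^\varepsilon)=e^{qw\cdot\varepsilon}a_w(X). \tag{4}$$

Set $F_q=q^{-1}\langle\log|D_q|\rangle$ and $\tau_q=q^{-1}\langle\operatorname{Tr}\rangle$, with averages over the torus $|u|=|v|=1$. We also admit infinite series with $|n_2|\le d$ and finite norm $\|X\|_\delta=\sum_n\|X_n\|e^{\delta|n_1|}$, where $\delta>0$.

We use Theorem 1.5 of Avila, Jitomirskaya and Sadel [17]: *the top Lyapunov exponent $L(\alpha,T)\in[-\infty,\infty)$ of an analytic matrix cocycle $T$ over a circle rotation is jointly continuous in $(\alpha,T)$ at irrational $\alpha$.* The matrices need not be invertible, and the approximating frequencies may be rational. The link between such exponents and $F$ was studied by Deninger [20].

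**Lemma 1.** *Let $X$ have finite range, and let $\|X^{(q)}-X\|_\delta\to0$ with $d$ fixed. Then $F_q(X^{(q)})$ and $q^{-1}\log\max_{|u|=|v|=1}|D_q(X^{(q)})|$ both tend to $F(X)$. Moreover, $F$ is continuous on operators of a given range.*

*Proof.* Suppose first that $\hat X_d$ is invertible. Let $M(x)$ be the companion transfer matrix of $X\psi=0$, of size $2dN$, and set

$$T(x)=\det\hat X_d\ \bigoplus_{k=0}^{2dN}\Lambda^kM(x).$$

By Cramer's rule, each nonzero entry of $T$ is, up to sign, an $N\times N$ minor of $(\hat X_{-d},\dots,\hat X_d)$. Hence $T$ is polynomial in the coefficients and is defined for every $X$.

Write $M_q$ and $T_q$ for the products over one period at flux $p/q$. The Floquet determinant formula (cf. [21]) reads

$$v^{qdN}D_q=\pm\det(v^q-M_q)\prod_{s=0}^{q-1}\det\hat X_d(\omega_q^su).$$

Indeed, for generic coefficients both sides have the same simple zeros in $v^q$ and the same leading coefficient. Expansion in exterior powers gives $|D_q|\le\mathrm{const}\,\|T_q\|$ for $|v|=1$. By Jensen's formula, the $v$-average of $\log|D_q|$ is the logarithm of the spectral radius of $T_q$. Both statements extend by continuity to noninvertible $\hat X_d$.

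Thus $F_q(X^{(q)})$ is a Lyapunov exponent at frequency $p/q$. It tends to $L(X):=L(\alpha,T)$, which is continuous in $X$.

For any $L'>L(X)$, unique ergodicity gives a length $k$ such that all $k$-step products of $T$ have norm below $e^{kL'}$. This persists for nearby frequencies and cocycles. Submultiplicativity then gives $\limsup q^{-1}\log\max|D_q|\le L(X)$, so the maximum has the same limit as the average.

It remains to identify $L$ with $F$. Form $X^\dagger X$ at flux $p/q$ and take $\eta>0$. Then $F_q(X^\dagger X+\eta)=\tau_q\log(X^\dagger X+\eta)$. Polynomial approximation of the logarithm gives $L(X^\dagger X+\eta)=\tau\log(X^\dagger X+\eta)$. Letting $\eta\downarrow0$ yields $L(X^\dagger X)=2F(X)$. Finally, $F_q(X^\dagger X)=2F_q(X)$ yields $L(X^\dagger X)=2L(X)$. ∎

### The polygon and its Green's functions

Put $K=H-E$. The coefficients $a_w(K)$ vanish outside a finite set independent of $q$. Along a subsequence, every $q^{-1}\log|a_w(K)|$ has a limit $c_w\in[-\infty,\infty)$. Lemma 1 and Eq. (4) then give Eq. (2).

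The value $f(0)$ is the logarithmic potential of the density of states, so it is finite for almost every $E$. The symmetries of $P(E)$ follow from Eq. (3).

**Lemma 2.** *Let $f$ be affine with slope $w$ near $\varepsilon$, and fix $d$ and $\delta$. There is $\rho>0$ such that, for all large $q$ and all $\|Y\|_\delta<\rho$,*

$$|a_w(K^\varepsilon+Y)|>2\sum_{w'\ne w}|a_{w'}(K^\varepsilon+Y)|. \tag{5}$$

*Proof.* Otherwise Eq. (5) fails along a subsequence with $Y^{(q)}\to0$. Take a small $\sigma<\delta$, and apply Lemma 1 at the four points $\varepsilon+(\pm\sigma,\pm\sigma)$. A Fourier coefficient is bounded by the maximum of the function. Hence, uniformly in $w'$,

$$|a_{w'}|\le\exp q\big[f(\varepsilon)-\sigma|w'-w|_1+o(1)\big].$$

The sum over $w'\ne w$ is at most $e^{q[f(\varepsilon)-\sigma+o(1)]}$, whereas $\max|D_q|=e^{q[f(\varepsilon)+o(1)]}$. This forces Eq. (5), a contradiction. ∎

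By Eq. (5), $D_q(K^\varepsilon+Y)$ has no zero on the torus. The functions $Y\mapsto F_q(K^\varepsilon+Y)$ are therefore harmonic on complex lines in the ball. They are uniformly bounded above and converge at its centre. Harnack's inequality bounds their derivatives there:

$$\big|\tau_q[(K^\varepsilon)^{-1}Y]\big|\le\mathrm{const}\,\|Y\|_\delta. \tag{6}$$

For finite-range $Z$, small complex $\lambda$ and $\varepsilon'$ near $\varepsilon$, Lemmas 1 and 2 give

$$F\big((K+\lambda Z)^{\varepsilon'}\big)=c_w(\lambda)+w\cdot\varepsilon',\qquad c_w(\lambda)=\lim_q q^{-1}\log|a_w(K+\lambda Z)|. \tag{7}$$

By Harnack's theorem, $c_w$ is harmonic and the derivatives converge as well. Thus

$$c_w(\lambda)=c_w(0)+\operatorname{Re}[\lambda g_w(Z)]+O(|\lambda|^2),\qquad g_w(Z)=\lim_q\tau_q[(K^\varepsilon)^{-1}Z^\varepsilon].$$

Write $g_w(Z)=\tau(G_wZ)$, with $G_w$ a formal series in $U$ and $V$. Its coefficients are the limits of those of $G_w^{(q)}=((K^\varepsilon)^{-1})^{-\varepsilon}$, formed at flux $p/q$. At $Y=0$, the set of $\varepsilon$ satisfying Eq. (5) is convex, and by Cauchy's theorem $G_w^{(q)}$ is the same throughout this set. Equations (6) and (3) give

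$$\|G^{(q)}_{w,n}\|\le\mathrm{const}\;e^{-n\cdot\varepsilon+\delta|n_1|}\quad(|n_2|\le d), \tag{8}$$

$$G_{-w}=G_w^\dagger,\qquad g_{Rw}(RZR^{-1})=g_w(Z). \tag{9}$$

If $P(E)=\{0\}$, take $\varepsilon=0$ and $Z=1$. The potential of the density of states is then harmonic near $E$, so $E\notin\Sigma$. For almost every $E\in\Sigma$, the polygon therefore contains a nonzero vector. Rotation symmetry makes it two-dimensional.

### Absence of kinks

**Lemma 3.** *For Hermitian $Z\in\mathcal M$, the function*

$$\Delta_\lambda(E)=\lambda^{-1}\big[F(H+\lambda Z-E)+F(H-\lambda Z-E)-2F(H-E)\big]$$

*tends to zero in Lebesgue measure on bounded intervals as $\lambda\downarrow0$.*

*Proof.* For Hermitian $X,Y\in\mathcal M$, let $\nu_X(E)=\tau(1_{X\le E})$ be the integrated density of states. The operator $Y+(X-Y)_+=X+(X-Y)_-$ dominates both $X$ and $Y$. Monotonicity of $\nu$ therefore gives $\int|\nu_X-\nu_Y|\,dE\le\tau|X-Y|$.

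Integration by parts shows that, almost everywhere,

$$F(X-E)-F(Y-E)=\mathrm{p.v.}\!\int\frac{\nu_X(s)-\nu_Y(s)}{E-s}\,ds.$$

Kolmogorov's weak $L^1$ inequality for the Hilbert transform [22] now gives

$$\operatorname{meas}\{E:|F(X-E)-F(Y-E)|>\kappa\}\le\mathrm{const}\;\tau|X-Y|/\kappa. \tag{10}$$

The average of $e^{isH}Ze^{-isH}$ over a finite time has the form $Z+i[H,W]$, with $W\in\mathcal M$ Hermitian. By the mean ergodic theorem in $L^2(\mathcal M,\tau)$, these averages converge to a bounded operator that commutes with $H$. Approximate that operator by a step function of itself. For any $\eta>0$ we obtain

$$Z+i[H,W]=Z_0+Z_1,\qquad Z_0=\sum_jy_j\Pi_j,\qquad\tau|Z_1|<\eta.$$

Here the finitely many orthogonal projections $\Pi_j$ sum to one and commute with $H$.

Unitary conjugation preserves $F$, and

$$e^{\mp i\lambda W}(H\pm\lambda Z)e^{\pm i\lambda W}=H\pm\lambda(Z_0+Z_1)+O(\lambda^2).$$

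For small $\lambda$, Eq. (10) shows that replacing $Z$ by $Z_0$ changes $\Delta_\lambda$ by more than $\sqrt\eta$ only on a set of measure $O(\sqrt\eta)$. It suffices to treat $Z_0$.

Let $\mu_j$ be the density of states of $H$ on the range of $\Pi_j$. For $Z_0$,

$$\Delta_\lambda=\sum_{y_j\neq0}|y_j|\;k_{\lambda|y_j|}*\mu_j,\qquad k_b(s)=b^{-1}\log|1-b^2/s^2|.$$

The kernel $k_1$ is integrable and has integral zero. The absolutely continuous part of $\mu_j$ therefore contributes a term that tends to zero in $L^1$.

The singular part is a measure on a compact null set plus a remainder of arbitrarily small mass. The first contribution tends to zero pointwise off that set. The second is uniformly small in $L^1$. ∎

*Proof of Theorem 1(i).* At every vertex, $c_w(0)=F(K)$. Convexity in $\varepsilon$ and Eq. (7) give $F(K+\lambda Z)\ge c_w(\lambda)$. For two vertices $w,w'$, it follows that

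$$\Delta_\lambda(E)\ge\operatorname{Re}g_w(Z)-\operatorname{Re}g_{w'}(Z)+O(\lambda).$$

Along a subsequence, the left side tends to zero almost everywhere. Exchanging $w$ and $w'$ shows that the two real parts agree. A countable spanning set of $Z$ requires only one exceptional null set. ∎

By Eq. (9), statement (i) is equivalent to

$$G_w+G_{-w}=G_{w'}+G_{-w'}. \tag{11}$$

### Exclusion of primitive edges

*Proof of Theorem 1(ii).* Suppose that Eq. (11) holds and that adjacent vertices differ by a primitive vector. Choose a basis with $w-w'=(0,1)$. Passing to the opposite edge if necessary, we have $w_1>0$. Set

$$S=G_w-G_{w'}=G_{-w'}-G_{-w}.$$

By Eq. (9), $S^\dagger=-S$.

The outer normal of the edge is $(1,0)$. For $0<\sigma\ll\gamma\ll1$, the function $f$ therefore has slope $w$ near $[\gamma,3\gamma]\times\{\sigma\}$ and slope $w'$ near $[\gamma,3\gamma]\times\{-\sigma\}$. Apply Eq. (8) at the endpoints, with $\delta<\gamma$. Every kernel entry of $G_w^{(q)}-G_{w'}^{(q)}$ then converges to that of $S$, uniformly near the circle $|u|=e^{2\gamma}$.

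The second expression for $S$ shows that its Laurent series also converge near $|u|=e^{-2\gamma}$. Each entry of $S(u)$ is thus holomorphic on an annulus containing both circles.

Fix $u$ with $|u|=e^{2\gamma}$, and put $\zeta=v^q$. By Eq. (5), the winding numbers of $D_q(K)$ on the circles $|\zeta|=e^{\pm q\sigma}$ differ by one. Exactly one simple zero $\zeta_0$ lies between them. The two Green's functions are the integrals

$$G^{(q)}(u)_{s+qk,\,s'+qk'}=\oint\zeta^{k-k'}\,[K(u,\zeta)^{-1}]_{ss'}\,\frac{d\zeta}{2\pi i\zeta}$$

over these circles, where $K(u,\zeta)$ is the Bloch matrix of the chain. Their difference is the residue at $\zeta_0$. It has rank one because the zero is simple. All $2\times2$ minors of $S(u)$ therefore vanish on $|u|=e^{2\gamma}$, and by analyticity also on $|u|=1$.

On the unit circle, $iS(u)$ is a Hermitian kernel of rank at most one, so its diagonal entries cannot have opposite signs. The continuous function $\theta(u)=\operatorname{tr}\,iS(u)_{00}$ thus satisfies $\theta(u)\theta(\omega^su)\ge0$ for all $s$. Since $\alpha$ is irrational, $\theta$ never changes sign.

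The mean of $\theta$ is $i[g_w(1)-g_{w'}(1)]$. Twofold rotation gives $g_{-w}(1)=g_w(1)$, and likewise for $w'$, so this mean vanishes by Eq. (11). Hence $\theta=0$. All diagonal entries vanish, and therefore $S=0$.

Now take $Z=\partial K^\varepsilon/\partial\varepsilon_2$ at $\varepsilon=0$. Then $\tau_q[(K^\varepsilon)^{-1}Z^\varepsilon]$ is the winding number of $D_q(K^\varepsilon)$ in $\zeta$. This gives $\tau(SZ)=w_2-w_2'=1$, a contradiction. ∎

### Evaluation of cuts and routes

Expand $D_q(K)$ over permutations of the atoms in the magnetic cell. A term of $a_w$ gains total height $q\ell(w)$. Each of the $qr$ cut atoms is entered and left once, with a gain of at most 1/2 each time. All other steps gain nothing. Hence

$$a_w\ne0\quad\Longrightarrow\quad|\ell(w)|\le r. \tag{12}$$

At equality every cut atom is traversed, so $a_w$ is independent of the on-site energies on $\Gamma$. The same statements hold for the rotated cuts.

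Choose a basis with $\ell(n)=n_2$ and a cell with heights 0 and 1/2. The terms with $w_2=r$ factorize over the strips, so the coefficient of $v^{qr}$ is

$$\pm\prod_{s=0}^{q-1}\mathcal C(\omega_q^su). \tag{13}$$

Here $\mathcal C(u)$ is the minor of $K(u)$ whose rows belong to a strip and its lower cut, and whose columns belong to that strip and its upper cut.

A corner $w$ corresponds to an extreme power of $u$ allowed in $\mathcal C$. Call its coefficient $z(E)$. Then $|a_w|=|z|^q$. The polynomial $z$ has degree below $N$. It is the sum of the route amplitudes, each multiplied by the diagonal entries of $K$ at the unvisited atoms.

**Lemma 4.** *Under the routing condition, there are only finitely many real $E$ at which a corner is a vertex of $P(E)$ and Eq. (11) holds.*

*Proof.* Let $a$ be the atom on all shortest routes, and let $a'$ be its rotated copy on none. Write $\partial_a$ for the derivative with respect to the on-site energy of $a$. Equations (7), (9) and (11) require

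$$\operatorname{Re}\big[(\partial_{a'}z-\partial_az)/z\big]=0.$$

The shortest routes give the leading power of $E$ in $z$. Hence $\partial_{a'}z/z=-1/E+O(E^{-2})$, whereas $\partial_az/z=O(E^{-2})$. The left side is a nonzero rational function of real $E$. ∎

*Proof of Theorem 2.* For threefold or sixfold symmetry, label a lattice vector by the values of $\ell$ on its three 120° rotations. These values sum to zero.

For $r=1$, Eq. (12) allows only permutations of $(1,-1,0)$ as nonzero labels. The polygon is then the hexagon of corners, whose edges are primitive. Theorem 1(ii) proves (a), and Lemma 4 proves the threefold case of (b).

For sixfold symmetry and $r=2$, the possible polygons are the hexagons generated by $(1,-1,0)$, $(2,-1,-1)$ and $(2,-2,0)$. The first two have primitive edges. Lemma 4 excludes the third.

For fourfold symmetry and $r=1$, use the labels $(\ell(w),\ell(Rw))$. The polygon is generated by $(1,0)$, which gives primitive edges, or by the corner $(1,1)$. This completes (b).

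For (c), the two diagonal cuts give $|w_1\pm w_2|\le2$. The polygon is generated by $(1,0)$, $(2,0)$ or $(1,1)$. The first has primitive edges.

For the corner $(2,0)$ the shortest route is unique. It follows both edges of the horizontal pyrrole–benzene–pyrrole unit and crosses the vertical unit through its two pyrrole nitrogens. It contains the CH atoms of the horizontal unit and avoids those of the vertical unit, so Lemma 4 applies.

For $w=(1,1)$, the strip minor is a monomial times $z_-u^{-1}+y+z_+u$. The coefficients $z_\pm$ belong to the corners $(2,0)$ and $(0,2)$. Let $\xi_\pm$ be the roots of

$$\xi^2+y\xi+z_+z_-=0. \tag{14}$$

The three coefficients in Eq. (13) have moduli $|z_\pm|^q$ and $|\xi_+^q+\xi_-^q|$. Equation (5) gives $|\xi_+^q+\xi_-^q|>4|\xi_+\xi_-|^{q/2}$, so the roots differ in modulus. Thus $c_w=\log|\xi_+|$, where $\xi_+$ is the larger root.

Let $Z$ project onto the two meso nitrogens of the other diagonal cut. The vector $(1,-1)$ and both corners attain equality in Eq. (12) for that cut. Therefore $g_{(1,-1)}(Z)=0$, and $z_\pm$ do not depend on $\lambda$. Since $Z$ is twofold symmetric, Eq. (9) makes $g_w(Z)$ real. Equation (11) then forces $g_w(Z)=\partial_\lambda\log\xi_+=0$. By Eq. (14), $\partial_\lambda y=0$.

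The shortest terms of $y$ cross each pyrrole–benzene–pyrrole unit diagonally, through six carbon atoms, and avoid the two perturbed nitrogens. Each unit offers two such paths. They enclose its benzene ring and are exchanged by twofold rotation. The leading coefficient of the polynomial $\partial_\lambda y$ is therefore a nonzero multiple of $(1+e^{2\pi i\varphi})^2$. It does not vanish under the hypothesis of (c), so only finitely many energies remain.

Finally, suppose that $z\not\equiv0$. Equation (2) gives $F(H-E)\ge\log|z(E)|$. A point mass of the density of states must then lie at a zero of $z$, with weight at most the multiplicity of that zero. Every isolated point of $\Sigma$ carries a point mass, so there are fewer than $N$ of them. Their total weight is below the full weight $N$. Removing them leaves a nonempty compact null set without isolated points, which is a Cantor set. ∎

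### Stability under longer hoppings

*Proof of Theorem 3.* For (a), take the real zeros of $z$ as the exceptional set. Let $H_k\to H$ with fixed range and sixfold symmetry, and let $E_k\to E$ with $z(E)\ne0$. Choose $\varepsilon$ with $n\cdot\varepsilon=\ell(n)$. Convexity, Lemma 1 and Eq. (12) give

$$\max_{w\in P_k}\ell(w)\le f_k(\varepsilon)-f_k(0)\longrightarrow f(\varepsilon)-f(0)\le1.$$

The left side is an integer, so it is at most one for large $k$. By compactness, this bound holds at all spectral energies outside the neighbourhood once the perturbation is small. The proof of Theorem 2(a) now applies.

For (b), take $\varepsilon=(\log8,0)$ and $E\in\Sigma$, so that $|E|\le4+\sum|t_n|$. The moduli of the coefficients of $K^\varepsilon-8U$ sum to at most $\tfrac18+2+4+1<8$. For $\varepsilon'$ near $\varepsilon$, the determinant $D_q(K^{\varepsilon'})$ thus has no zero on the torus and winds like $D_q(U)$. Hence $f$ has slope $(1,0)$ there.

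Convexity gives $(w-(1,0))\cdot\varepsilon'\le0$ for all $w\in P(E)$ and all these $\varepsilon'$. The only possible vertex with $w_1>0$ is therefore $(1,0)$. The polygon has primitive edges, and Theorem 1(ii) applies. ∎

### Covering of the spectrum

*Proof of Theorem 4.* We follow the strategy of Refs. [10,11], which cuts a chain at return times and controls the pieces by a commutator. Here both the cutting points and the commutator come from sixfold symmetry. All implied constants are absolute, and $\|\cdot\|_1$ denotes the trace norm.

Breaking the distinguished bond in the linkers of two orientations leaves one finite molecule per cell. Label the atoms at the broken bonds by 1 to 4. Then

$$H=h_0+t\big(|1\rangle\langle2|\,U+|3\rangle\langle4|\,V+\mathrm{h.c.}\big).$$

This is a chain of strips $h(x+s\alpha)$, with $h(x)=h_0+t(e^{2\pi ix}|1\rangle\langle2|+\mathrm{h.c.})$. Atom 3 of each strip is bonded to atom 4 of the next.

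*A blocking phase.* For the cut at atom 4, $\mathcal C=\pm t\langle4|\operatorname{adj}(h(x)-E)|3\rangle$. By Eq. (12) it contains only two consecutive powers of $u$. Their coefficients $z_1,z_2$ belong to adjacent corners. For the corresponding corner $w$,

$$\log|z_i|=\lim_{s\to\infty}\big[f(sw)-s|w|^2\big].$$

Sixfold symmetry thus gives $|z_1(E)|=|z_2(E)|$ for all complex $E$, so the two polynomials differ by a constant phase.

Consequently $\mathcal C$ vanishes for all $E$ at one phase $x_0$. This means $\langle4|h(x_0)^k|3\rangle=0$ for all $k\ge0$. The projection $\Pi$ onto the span of the vectors $h(x_0)^k|4\rangle$ commutes with $h(x_0)$, fixes $|4\rangle$ and annihilates $|3\rangle$.

*Finite blocks.* Choose an interval $I\ni x_0$ of length

$$|I|=\operatorname{dist}(q_{m-1}\alpha,\mathbb Z)+\operatorname{dist}(q_m\alpha,\mathbb Z)\le2/q_m.$$

The first return time $L$ to $I$ equals $q_m$ on one subinterval and $q_{m-1}$ on the other. Let $\Pi_{12}$ project onto atoms 1 and 2, and set

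$$Q=4\pi|t||I|\,(\Pi\,\Pi_{12}\Pi+\Pi^\perp\Pi_{12}\Pi^\perp).$$

Then $-Q\le h(x)-h(x_0)\le Q$ on $I$, and $\operatorname{tr}Q=O(|t|/q_m)$.

Replace every strip whose phase lies in $I$ by $h(x_0)\pm Q$. This gives operators $H^-\le H\le H^+$. Each replaced strip splits along $\Pi$, so $H^\pm$ decompose into blocks $B^\pm(x)$ of dimension $NL$, with $x\in I$. The projection $\Theta$ onto a block satisfies

$$\|(H-H^\pm)\Theta\|_1=O(|t|/q_m),\qquad\|\partial_xB^\pm-\Theta(\partial_xH)\Theta\|_1=O(|t|). \tag{15}$$

*Phase dependence.* Now diagonalize $V$ instead of $U$. By symmetry, this second chain has its own blocking phase, return interval and projection $\tilde\Pi$. Define $X$ to equal $j$ on the $j$th strip after a return. On a return strip, let it equal $L\tilde\Pi$, where $L$ is the time since the previous return. This is a bounded matrix function of $V$, so $X\in\mathcal M$, and $\|X\|\le q_m$.

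The value of $X$ increases by one across every bond from atom 1 to atom 2. It commutes with each strip Hamiltonian except on return strips, where the commutator has trace norm $O(q_m|t||I|)=O(|t|)$. These strips have density $|I|$. Therefore

$$\partial_xH=2\pi it\big(|1\rangle\langle2|\,U-\mathrm{h.c.}\big)=-2\pi i[X,H]+Y,\qquad\tau|Y|=O(|t|/q_m).$$

Return to the first chain. By Eq. (15), for almost every $x\in I$,

$$\big\|\partial_xB^\pm+2\pi i[\Theta X\Theta,B^\pm]\big\|_1\le O(|t|)+\operatorname{Tr}\Theta|Y|\Theta.$$

A commutator with $B^\pm$ does not move its ordered eigenvalues $E_j^\pm$ to first order. The right side therefore bounds $\sum_j|\partial_xE_j^\pm|$. Since the blocks tile the chain, $\int_I\operatorname{Tr}\Theta|Y|\Theta\,dx=\tau|Y|$. The eigenvalues thus have total variation $O(|t|/q_m)$ on each subinterval.

In addition, $\sum_j(E_j^+-E_j^-)=2\operatorname{tr}Q$. Form the intervals $[\inf E_j^-,\sup E_j^+]$ on each of the two subintervals. There are $N(q_m+q_{m-1})$ of them, with total length $O(|t|/q_m)$.

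*The intervals cover $\Sigma$.* Let $E$ lie at distance $\eta>0$ from their union. Then $H-E\le-\eta$ on the spectral subspace of $H^+$ below $E$, and $H-E\ge\eta$ on that of $H^-$ above $E$. In each block these subspaces intersect trivially and have complementary dimensions. Split a finitely supported vector accordingly as $\psi=\psi_++\psi_-$. Then

$$\operatorname{Re}\langle\psi_+-\psi_-,(H-E)\psi\rangle\ge\eta\big(\|\psi_+\|^2+\|\psi_-\|^2\big)\ge\eta\,\|\psi_+-\psi_-\|\,\|\psi\|.$$

Hence $\|(H-E)\psi\|\ge\eta\|\psi\|$, and $E\notin\Sigma$.

By the Cauchy–Schwarz inequality, the square roots of the interval lengths sum to $O(\sqrt{N|t|})$, uniformly in $m$. The lengths tend to zero, so the Hausdorff dimension is at most 1/2. ∎

**Data and code availability.** This work is analytical. No data or code were generated.
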